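# Unitary representations of quantum Anti–de Sitter groups and of $U_q(\mathfrak g)$ for $|q|=1$: a sharp criterion for finite dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unitary representations of the real forms $(X_i^+)^*=\pm X_i^-$ of $U_q(\mathfrak g)$, where $\mathfrak g$ is simple of rank at least 2 and $|q|=1$. No highest weight is assumed, and the generators may be unbounded. A weight vector generates a finite dimensional module if and only if the monomials of length $n$ in the generators grow on it at most like $e^{o(n^2)}$. This becomes false with $O(n^2)$ in place of $o(n^2)$. At roots of unity, every irreducible unitary representation is a finite dimensional highest weight module. Except for $\mathfrak{sl}_3$ at $q=\pm i$, there are only finitely many finite dimensional unitary irreps. For $U_q(SO(2,3))$ we list them for every $q$.

## 1 Introduction

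On a noncommutative spacetime with a quantum group of symmetries, the candidates for elementary particles are the irreducible unitary representations (irreps) of that quantum group. Steinacker [1] found that for the quantum Anti–de Sitter group $U_q(SO(2,3))$ at roots of unity, massive and massless particles can be described by finite dimensional representations, which carry a cutoff in energy. His main theorem asserts that the lowest weight modules in an explicit region of weight space are unitarizable. The singletons had been treated before in [3, 4]. The construction was extended to all simple $\mathfrak g$ in [2]. Related results on the compact form are due to Wenzl [5] and, for $\mathfrak{gl}_n$ and generic $q$, to Venkateswaran [6].

All of this work concerns modules with a highest or lowest weight. It leaves open whether the cutoff is forced by unitarity or is merely compatible with it. The algebra has many other modules, such as the cyclic ones at roots of unity [7], and in rank one these are often unitarizable [8]. For $|q|\ne1$, irreducible Banach space representations are finite dimensional [9], but on the unit circle this already fails for Hilbert space representations in rank one.

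We show that in rank at least 2 the cutoff is forced. For a vector $v$ in a unitary module, let $g_v(n)$ be the largest norm of $Z_1\cdots Z_nv$, where the $Z_k$ run over the generators $X_i^\pm$. Our main result is that the condition
$$g_v(n)\le e^{o(n^2)}$$
makes all root vectors bounded and nilpotent on the module generated by $v$. Exponential growth under a single long root generator has the same effect. An irrep containing such a vector $v\neq0$ is a finite dimensional highest weight module.

This covers bounded representations, representations with a finite dimensional weight space, and those with an analytic vector. The last case is the natural substitute for integrability, since classically every unitary group representation has a dense set of analytic vectors [10]. At roots of unity, the case considered in [1], irreducibility alone suffices. The growth condition is optimal: for every $q$ we construct a unitary module of growth $e^{O(n^2)}$ which has no nonzero finite dimensional submodule.

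For $U_q(SO(2,3))$ we then replace the sufficient condition of [1] by a complete list, valid for every phase $q\neq\pm1$. For $q=e^{i\pi/M}$ with integer $M$, it confirms the expectation in [1] that the singletons are the only unitary irreps with non-integral weights. At the other roots of unity the region given in [1] is slightly too large, and we find its exact boundary.

The main point is that the Serre relations force certain squared norms to oscillate like a sine function, which nonnegative numbers can do only for a few steps. Several auxiliary ideas are borrowed:

- Reading off spectra from a relation like (3.2) is familiar from the theory of semilinear relations [11]. The relation itself is of Askey–Wilson type [12].
- Deforming the inner product from $q=1$ is the method of [1, 5].
- Obtaining positive functionals from rapidly growing moments is a known device, cp. [13].

Section 2 treats rank one, and section 3 fixes the notation in higher rank. The main theorem is proved in section 4. Section 5 contains the list for $U_q(SO(2,3))$, section 6 the finiteness theorem for general $\mathfrak g$, and section 7 the example of Gaussian growth.

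## 2 Unitary representations of $U_q(SO(2,1))$

Throughout,
$$q=e^{i\theta},\qquad \theta=\pi/\ell,\qquad \ell>1\ \text{real},\qquad N=\lfloor\ell\rfloor+1,$$
and $q^x=e^{i\theta x}$, $[x]=\sin\theta x/\sin\theta$. This covers every phase other than $\pm1$, because $q\to q^{-1}$ is compensated by $K\to K^{-1}$. In the notation of [1], $\ell=m/2n$.

The rank one algebra is given by
$$KX^\pm K^{-1}=q^{\pm2}X^\pm,\qquad [X^+,X^-]=\frac{K-K^{-1}}{q-q^{-1}} .$$
The real form $U_q(SO(2,1))$ has $K^*=K^{-1}$ and $(X^+)^*=-X^-$. The automorphism $K\mapsto -K$, $X^\pm\mapsto\pm X^\pm$ turns it into the compact form $(X^+)^*=X^-$, with which we work.

A *unitary module* is a module $V$ with a positive definite inner product, antilinear in the first argument, such that $(u,xv)=(x^*u,v)$. It need not be complete.

Put $\kappa=4\sin^2\theta$. The Casimir element
$$C=qK+q^{-1}K^{-1}-\kappa X^-X^+=q^{-1}K+qK^{-1}-\kappa X^+X^-$$
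is hermitian and central. The positive elements $Q_k=(X^-)^k(X^+)^k$ are polynomials in $C$ and $K^{\pm1}$, since
$$\kappa Q_{k+1}=(q^{2k+1}K+q^{-2k-1}K^{-1}-C)\,Q_k. \tag{2.1}$$

In rank one, unitarity imposes no cutoff [8]. For real $h$ and $c<-2$, the formulas
$$Ke_n=q^{h+2n}e_n,\qquad X^+e_n=\kappa^{-1/2}\big(2\cos\theta(h+2n+1)-c\big)^{1/2}e_{n+1}\qquad(n\in\mathbb Z)$$
define a bounded unitary representation in which $X^\pm$ are invertible. At roots of unity it has cyclic versions. The next three lemmas will be used to exclude such representations in higher rank.

**Lemma 2.1.** *Let $\phi_0,\dots,\phi_N\ge0$ satisfy $\phi_{k-1}-[2]\phi_k+\phi_{k+1}=0$ for $0<k<N$. Then all $\phi_k$ vanish.*

*Proof.* Otherwise $\phi_k=A[x+k]$ with $A>0$ and $0\le x\le\ell$. Steps of length 1 cannot skip the interval $(\ell,2\ell)$, on which $[\,\cdot\,]$ is negative. Hence $x+N\le\ell$, which is false. ∎

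Call a vector $v$ *$T$-bounded* if $\|T^nv\|\le Ac^n$ for some $A,c$ and all $n$.

**Lemma 2.2.** *In a unitary module $V$, the $X^+$-bounded, $X^-$-bounded and $C$-bounded vectors are the same, and they form a submodule $V_b$. For $v\in V_b$, the operator $C$ is bounded on $\mathbb C[C,K^{\pm1}]v$. If $X^+$ is nilpotent on $V$, then $X^\pm$ are bounded on $V$.*

*Proof.* For any $w$, the sequence $\|C^nw\|$ is log-convex by the Cauchy–Schwarz inequality. So $\|C^nw\|\le Ac^n$ implies $\|Cw\|\le c\|w\|$. If $v$ is $C$-bounded, this applies with the same $c$ to all $w\in\mathbb C[C,K^{\pm1}]v$. Then (2.1) shows that $v$ is $X^+$-bounded.

Conversely, let $\|(X^+)^kv\|\le Ac^k$. Solving (2.1) for $CQ_k$ and iterating gives
$$|(v,C^nv)|\le\sum_k\binom nk2^{n-k}\kappa^k\|(X^+)^kv\|^2\le A^2(2+\kappa c^2)^n .$$
Thus $v$ is $C$-bounded and $\|Cv\|\le(2+\kappa c^2)\|v\|$. If $X^+$ is nilpotent, one can take $c=1$ for every $v$. Then $C$ is bounded on $V$, and so are $X^\pm$.

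The case of $X^-$ is symmetric. Finally $\|C^nxv\|^2=(x^*xv,C^{2n}v)$ shows that $V_b$ is a submodule. ∎

In particular, each $v\in V_b$ has a compactly supported spectral measure $\mu_v$ for $C$.

**Lemma 2.3.** *In a unitary module, let $w\ne0$, $X^+w=0$ and $Kw=q^hw$. Then $h$ can be chosen in $[0,\ell]$. If moreover $(X^-)^Nw=0$, then*
$$h\in\mathbb Z,\qquad\text{or}\qquad h=\ell,\qquad\text{or}\qquad \ell\in\mathbb Z\ \text{ and }\ \ell-2<h<\ell. \tag{2.2}$$

*Proof.* We have
$$\|(X^-)^kw\|^2=\|w\|^2\prod_{m=1}^k[m][h+1-m]. \tag{2.3}$$
Hence $[h]\ge0$, which is the first claim. Let $d\le N$ be minimal with $(X^-)^dw=0$. For $1\le m<d$ we have $[m]\ge0$, so $[h+1-m]>0$. As $h+1-m>-\ell$, it follows that $h>d-2$.

Now $[d][h+1-d]=0$. If $[d]=0$, then $d=\ell$, because $d<2\ell$. If $[h+1-d]=0$, then $h=d-1$ or $h=\ell$. ∎

## 3 The quantum group $U_q(\mathfrak g)$ and its real forms

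Let $\mathfrak g$ be simple of rank at least 2, with Cartan matrix $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. As in [1], long roots have $(\alpha,\alpha)=2$. In the simply laced case all roots count as long.

Put $q_i=q$ for long $\alpha_i$ and $q_i=q_s$ for short $\alpha_i$. Here $q_s$ is any square root of $q$, or any cube root in the case of $G_2$. For $G_2$ we make the usual assumption $q_s^2\ne-1$, which is needed to define the braid group action. Write $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$.

We let $\mathcal U=U_q(\mathfrak g)$ be the unrestricted, or De Concini–Kac, specialization [7], in the precise form of [14, §2]. It is generated by $X_i^\pm$ and commuting $K_i^{\pm1}$, which satisfy the quantum Serre relations and
$$K_iX_j^\pm K_i^{-1}=q_i^{\pm a_{ij}}X_j^\pm,\qquad [X_i^+,X_j^-]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}. \tag{3.1}$$

The real forms of [1, 2] are $K_i^*=K_i^{-1}$, $(X_i^+)^*=s_iX_i^-$ with $s_i=\pm1$. The automorphism $K_i\mapsto s_iK_i$, $X_i^+\mapsto X_i^+$, $X_i^-\mapsto s_iX_i^-$ reduces each of them to the compact form $s_i=1$. This is the shift of weights used in [1, 2]. We therefore take $s_i=1$ in all proofs, and the results of sections 4, 6 and 7 hold for all signs.

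We use the following standard facts [7, 14, 15].

- Lusztig's automorphisms $T_i$ commute with $*$ and act on the monomials $K^\gamma$ through the Weyl group.
- A reduced expression of the longest Weyl group element gives root vectors $X^\pm_{\beta_l}=T_{i_1}\cdots T_{i_{l-1}}X^\pm_{i_l}$ for $1\le l\le\nu$. The $X_i^\pm$ are among them.
- With $X^{\mathbf a}=(X^+_{\beta_1})^{a_1}\cdots(X^+_{\beta_\nu})^{a_\nu}$, the elements $(X^{\mathbf b})^*X^{\mathbf a}K^\gamma$ form a P.B.W. basis of $\mathcal U$.
- For $k<l$, the product $X^+_{\beta_l}X^+_{\beta_k}$ equals a phase times $X^+_{\beta_k}X^+_{\beta_l}$, plus a combination of monomials of the same weight in the $X^+_{\beta_m}$ with $k<m<l$.

In [1] the generators $H_i$ with $K_i=q_i^{H_i}$ are included. This amounts to considering *weight modules*, which are orthogonal sums of weight spaces with real weights. "Irreducible" may be read below in any of three senses:

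- there is no nontrivial submodule;
- for weight modules, there is no nontrivial graded submodule;
- for bounded representations on a Hilbert space, there is no nontrivial closed submodule.

The irreducible module with highest weight $\lambda$ is denoted by $L(\lambda)$. The inner products of the vectors $X^-_{i_1}\cdots X^-_{i_n}v_\lambda$ are determined by (3.1) alone. To prove that $L(\lambda)$ is unitarizable, it is thus enough to find a highest weight vector of weight $\lambda$ in some unitary realization of (3.1).

From now on, **$\alpha_i$ is a long simple root and $\alpha_j$ is a neighbour of it**, so that $a_{ij}=-1$. We write $X^\pm=X_i^\pm$ and $K=K_i$, and use $C$, $Q_k$ and $V_b$ as in section 2. The Serre relation reads $(X^+)^2X_j^+-[2]X^+X_j^+X^++X_j^+(X^+)^2=0$.

**Lemma 3.1.** *Let $Y=X_j^+$ or $Y=X_j^-$.*

a) *One has*
$$C^2Y-[2]\,CYC+YC^2=\kappa Y. \tag{3.2}$$

b) *Every linear combination $R$ of the elements $C^kY^*C^lYC^m$ commutes with $K$ and satisfies*
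$$(X^+)^2R-[2]\,X^+RX^++R\,(X^+)^2=0. \tag{3.3}$$

c) *If both $X_j^+$ and $X_j^-$ annihilate the vectors $u$ and $X^+u$, then $X^+u=0$.*

*Proof.* a) Taking adjoints, we may assume $Y=X_j^+$. The element $Z=X^+Y-q^{-1}YX^+$ satisfies $X^+Z=qZX^+$ and $[X^-,Z]=YK^{-1}$. Therefore
$$\begin{aligned}
CY-q^{-1}YC&=(1-q^{-2})YK^{-1}-\kappa X^-Z,\\
CY-qYC&=(1-q^2)YK-\kappa X^-(X^+Y-qYX^+),\\
CZ-qZC&=(q^{-2}-1)ZK^{-1}-q\kappa\,YK^{-1}X^+ .
\end{aligned}$$
Apply $T\mapsto CT-qTC$ to the first line and insert the other two. On the right, the terms containing $X^-$ cancel and $\kappa Y$ remains.

b) Equation (3.3) holds for $X_j^+$. It is preserved under left and right multiplication by $C$ and $X_j^-$, since these commute with $X^+$.

c) $K_j^2$ fixes both vectors, while $K_j^2X^+=q^{-2}X^+K_j^2$ and $q^2\neq1$. ∎

## 4 Unitary representations of $U_q(\mathfrak g)$

Let $V$ be any unitary $\mathcal U$-module. We first show that $X^+$ is nilpotent on $V_b$. The other generators are not yet known to be bounded there, so some care is needed.

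**Lemma 4.1.** *Let $W\subset V_b$ be a subspace stable under $X^\pm$ and $K^{\pm1}$, and let $R=R^*$ be as in Lemma 3.1 b). Suppose that the form $(u,w)_R=(u,Rw)$ is positive semidefinite on $W$, and that $C$ is symmetric for it. Then for $w\in W$ and $w_k=(X^+)^kw$,*
$$(Q_{N-k}w_k,w_k)_R=0\qquad(0\le k\le N).$$

*Proof.* The left side equals $\phi_k=(w_N,(X^+)^{N-k}R(X^+)^kw)$. By (3.3), these numbers satisfy the recursion of Lemma 2.1. So it suffices to show that $(u,Q_mu)_R\ge0$ for $u\in W$.

As a hermitian polynomial in $C$ and $K^{\pm1}$, the element $Q_m$ is symmetric for $(\,,)_R$. It is also a bounded positive operator on the closure of $\mathbb C[C,K^{\pm1}]u$. Choose real polynomials $p_n$ such that $p_n(Q_m)^2\to Q_m$ in norm there. Then
$$(u,Q_mu)_R=\lim_n\,(Ru,p_n(Q_m)^2u)=\lim_n\,(p_n(Q_m)u,p_n(Q_m)u)_R\ge0.\qquad∎$$

**Lemma 4.2.** *If $v\in V_b$ and $Y=X_j^\pm$, then $Yv\in V_b$, and $\mu_{Yv}$ is supported in $[-2,2]$.*

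*Proof.* Put
$$D(z,c)=z^2-[2]zc+c^2-\kappa=(c-z\cos\theta)^2+(z^2-4)\sin^2\theta ,$$
and write $z^n\equiv A_n(c)+zB_n(c)$ modulo $D$. By (3.2) we have $C^nY=YA_n(C)+CYB_n(C)$, so
$$(Yv,C^nYv)=(Y^*Yv,A_n(C)v)+(Y^*CYv,B_n(C)v).$$
On the support of $\mu_v$, the polynomials $A_n$ and $B_n$ grow at most exponentially in $n$. Hence $Yv\in V_b$.

Multiplying by $z^{-n-1}$ and summing gives, for large $|z|$,
$$\int\frac{d\mu_{Yv}(t)}{z-t}=\Big(Y^*Yv,\frac{z-[2]C}{D(z,C)}\,v\Big)+\Big(Y^*CYv,\frac1{D(z,C)}\,v\Big).$$
The right side is holomorphic outside the compact set $\Sigma$ of zeros of $D(\cdot,c)$, $c\in\operatorname{supp}\mu_v$. By the second expression for $D$, the set $\Sigma$ contains no real $z$ with $|z|>2$.

So the left side continues holomorphically from $\infty$ along both of these half-lines, with the same boundary values from above and below. By the Stieltjes inversion formula they carry no mass. ∎

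**Proposition 4.3.** *One has $(X^+)^{2N+2}V_b=0$. If $w$ is a common eigenvector of $C$ and $K$, then $(X^+)^Nw=0$.*

*Proof.* First let $W$ be an eigenspace of $C$. Lemma 4.1 applies with $R=Y^*Y$ for both $Y=X_j^\pm$. Taking $k=N$, we see that $X_j^\pm$ annihilate $(X^+)^NW$. By Lemma 3.1 c),
$$(X^+)^{N+1}W=0. \tag{4.1}$$

Suppose that $w\in W$ is also an eigenvector of $K$, and that $w_N\ne0$. Then each $Q_{N-k}$ acts on $w_k$ by a positive number. So Lemma 4.1 gives $X_j^\pm w_k=0$ for all $k$, and then $w_1=0$ by Lemma 3.1 c). This contradiction proves the second claim.

On $V_b$ we need another choice of $R$. For $Y=X_j^\pm$ put
$$Y'=YC-\cos\theta\,CY,\qquad \Delta=(4-C^2)\sin^2\theta,\qquad R=Y^*\Delta Y+Y'^*Y'.$$
Relation (3.2) says that $Y'C=\cos\theta\,CY'+\Delta Y$. Hence
$$RC=\cos\theta\,(Y^*\Delta CY+Y'^*CY')+Y^*\Delta Y'+Y'^*\Delta Y$$
is hermitian, so $R$ commutes with $C$. By Lemma 4.2, both terms of $R$ are nonnegative on $V_b$.

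Lemma 4.1 with $k=N$ now gives $Y'u=0$ and $\Delta Yu=0$ for all $u\in(X^+)^NV_b$. This space is stable under $C$, and therefore
$$YC^2u=\cos^2\theta\,C^2Yu=[2]^2\,Yu .$$
So $X_j^\pm$ annihilate $(C^2-[2]^2)(X^+)^NV_b$. By Lemma 3.1 c), $C^2-[2]^2$ annihilates $(X^+)^{N+1}V_b$. Since $C$ is hermitian, that space is spanned by eigenvectors of $C$, and (4.1) completes the proof. ∎

Next we pass from exponential growth to the optimal rate. Recall that $g_v(n)$ is the maximum of $\|Z_1\cdots Z_nv\|$ over all choices of the $Z_k$ among the $X_l^\pm$. Call $v$ *sub-Gaussian* if for every $\varepsilon>0$ one has $g_v(n)\le e^{\varepsilon n^2}$ for all large $n$.

**Proposition 4.4.** *Every sub-Gaussian vector lies in $V_b$.*

*Proof.* Let $v\neq0$ be sub-Gaussian. Put $Y=X_j^+$, which commutes with $X^-$. For $0<\varepsilon\le1$, the maximum
$$M(\varepsilon)=\max_{n,k\ge0}\big(\log\|(X^-)^nY^kv\|-\varepsilon n^2-k^2\big)$$
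exists. We claim that there is a constant $c$ such that $\varepsilon n\le c$ for all $\varepsilon$ and all maximizing pairs $(n,k)$.

The claim gives $M(\varepsilon)\le M(2\varepsilon)+c^2/\varepsilon$. Hence $M(\varepsilon)\le M(1)+2c^2/\varepsilon$ whenever $1/\varepsilon$ is a power of 2. Choosing $m\le1/\varepsilon<2m$, we obtain
$$\log\|(X^-)^mv\|\le M(\varepsilon)+\varepsilon m^2\le M(1)+(4c^2+1)m,$$
as required.

Suppose the claim is false, and take a sequence along which $\varepsilon n\to\infty$. Then $\varepsilon\to0$, because for $\varepsilon\ge\varepsilon_0$ all maximizing pairs lie in one finite set. Put $\Lambda=e^{2\varepsilon n}\to\infty$ and $\Gamma=e^{2k}\ge1$, and for $a\ge-n$, $b\ge-k$ define
$$x_{a,b}=\Lambda^{-a}\Gamma^{-b}\,\frac{(X^-)^{n+a}Y^{k+b}v}{\|(X^-)^nY^kv\|},\qquad x_a=x_{a,0}.$$
By maximality,
$$\|x_0\|=1,\qquad \|x_{a,b}\|\le e^{\varepsilon a^2+b^2}. \tag{4.2}$$
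In the limits below, $a\in\mathbb Z$ is fixed.

*Step 1.* Let $A=X^-/\Lambda$, so that $Ax_a=x_{a+1}$. The commutator $[A,A^*]$ is a function of $K$ of norm $O(\Lambda^{-2})$. Hence $\|(A^*)^px_a\|=\|x_{a+p}\|+o(1)$ for $p=1,2$, and
$$\|x_a\|^2=(x_{a-p},(A^*)^px_a)\le\|x_{a-p}\|\,\big(\|x_{a+p}\|+o(1)\big).$$
Together with (4.2), induction on $|a|$ gives $\|x_a\|\to1$. The inequality is then asymptotically an equality, so
$$(A^*)^px_a-x_{a-p}\to0\qquad(p=1,2). \tag{4.3}$$

*Step 2.* Let $P$ be $\Gamma^{-2}Y^*Y$ or $\Gamma^{-2}YY^*$. Since $[Y,Y^*]$ is bounded, (4.2) for $b=0,1,2$ shows that $\|Px_a\|$ stays bounded. Pass to a subsequence along which all $(x_a,Px_a)$ converge, with limits $\phi_a\ge0$.

Take the matrix element of (3.3) for $P$ between $x_{a-1}$ and $x_{a+1}$, and divide by $\Lambda^2$. By (4.3), the limit is $\phi_{a+1}-[2]\phi_a+\phi_{a-1}=0$. Lemma 2.1 gives $\phi_a=0$, that is,
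$$\Gamma^{-1}Yx_a\to0,\qquad\Gamma^{-1}Y^*x_a\to0. \tag{4.4}$$

*Step 3.* If $k\ge1$ infinitely often, then along these terms $1=\|x_0\|^2=(\Gamma^{-1}Y^*x_0,x_{0,-1})\to0$, which is absurd. So we may assume $k=0$ and $\Gamma=1$.

Let $S=[Y,Y^*]$, which is a nonzero multiple of $K_j-K_j^{-1}$. Moving $S$ past $Y$ and $Y^*$, we get
$$\|Sx_a\|^2=(Y^*Sx_a,Y^*x_a)-(YSx_a,Yx_a)\le\text{const}\cdot\big(\|Y^*x_a\|^2+\|Yx_a\|^2\big).$$
By (4.4), it follows that $K_j^2x_a-x_a\to0$. But
$$(x_1,K_j^2x_1)=q^2\,(A^*x_1,K_j^2x_0).$$
The left side tends to 1 and the right side to $q^2\ne1$. This proves the claim. ∎

Nilpotency spreads along the Dynkin diagram.

**Lemma 4.5.** *There is an integer $n_0$, depending only on $\mathcal U$, with the following property. If $\alpha_k$ and $\alpha_l$ are adjacent simple roots and $(X_k^\pm)^mw=0$, then $(X_l^\mp)^{mn_0}w=0$.*

*Proof.* We take the upper signs; the lower ones are symmetric. Since $X_k^+$ and $X_l^-$ commute, induction reduces the statement to $m=1$.

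Let $\sigma(u)$ be the support of the spectral measure of the unitary operator $K_k$ at a vector $u$. On the $K_k$-stable space $\ker X_k^+$ we have $(u,[X_k^+,X_k^-]u)=\|X_k^-u\|^2\ge0$. So for $u$ in this space, $\sigma(u)$ lies in a fixed closed half-circle $J$.

The vectors $u_n=(X_l^-)^nw$ all lie in $\ker X_k^+$. We have $K_kX_l^-=\zeta X_l^-K_k$ with a non-real phase $\zeta\in\{q_k,q_l\}$. For every Laurent polynomial $p$,
$$(u_{n+1},p(K_k)u_{n+1})=(X_l^+u_{n+1},p(\zeta K_k)u_n),$$
and therefore $\sigma(u_{n+1})\subset\zeta\,\sigma(u_n)$. Thus $\sigma(u_n)\subset J\cap\zeta J\cap\dots\cap\zeta^nJ$. As in Lemma 2.1, this set is empty once $n>\pi/|\arg\zeta|$. ∎

We can now state the main result.

**Theorem 4.6.** *Let $\mathfrak g$ be simple of rank at least 2, and let $\alpha_i$ be a long simple root. For a vector $v$ in a unitary $\mathcal U$-module, the following are equivalent.*

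a) *$v$ is sub-Gaussian.*

b) *$\|(X_i^+)^nv\|$ grows at most exponentially.*

c) *$v$ is annihilated by a power of one of the generators $X_k^\pm$.*

d) *All root vectors $X_\beta^\pm$ are bounded and nilpotent on $\mathcal Uv$.*

*The vectors with these properties form a submodule. For a weight vector, they are also equivalent to $\dim\mathcal Uv<\infty$.*

*Proof.* Clearly d) implies a). Proposition 4.4 gives a) ⇒ b), and Proposition 4.3 gives b) ⇒ c). If c) holds, apply Lemma 4.5 along a path from $k$ to $i$. Then a power of $X_i^+$ or $X_i^-$ annihilates $v$, so b) holds by Lemma 2.2. It remains to deduce d) from b).

By Proposition 4.3, $V_b$ is the space of vectors annihilated by some power of $X_i^+$. By (3.1) and the Serre relations, $(X_i^+)^nx\in\mathcal U\,(X_i^+)^{n-1}$ for each generator $x$. Hence $V_b$ is a $\mathcal U$-submodule.

On this submodule $(X_i^+)^{2N+2}=0$. By Lemma 4.5 and by taking adjoints, all $X_k^\pm$ are nilpotent on $V_b$. They are then bounded by Lemma 2.2.

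Now twist the action on $V_b$ by a product of the $T_k$. The result is a unitary module with bounded generators. All of its vectors satisfy b), so its generators $X_k^\pm$ are nilpotent by the previous step. This proves d).

Under d), only finitely many of the monomials $(X^{\mathbf b})^*X^{\mathbf a}$ act nontrivially. So a weight vector satisfying d) generates a finite dimensional module. The converse is clear. ∎

We call the vectors described in Theorem 4.6 *tame*.

**Theorem 4.7.** *An irreducible unitary module which contains a nonzero tame vector is a finite dimensional highest weight module. This applies in each of the following cases.*

a) *The generators are bounded, or there is a nonzero analytic vector, i.e. one with $g_v(n)\le Ac^n\,n!$.*

b) *Some $X_k^\pm$ has a nonzero kernel. This includes highest and lowest weight modules, and modules of $U_q(SO(2,3))$ which are locally finite under the rotation subalgebra.*

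c) *There is a nonzero finite dimensional weight space.*

d) *$q$ is a root of unity.*

*Proof.* All vectors are tame, by irreducibility. By Theorem 4.6 d) and the P.B.W. basis, sufficiently long monomials in the $X_k^+$ act as zero. So the joint kernel $V^+$ of the $X_k^+$ is nonzero.

If $W\subset V^+$ is stable under the $K_k^{\pm1}$, then $\mathcal UW\subset W+\sum_kX_k^-V$, and the second summand is orthogonal to $V^+$. Hence $V^+$ is irreducible under the commutative Cartan part, and so it has dimension one. The module which it generates is finite dimensional.

Cases a) and b) are immediate from Theorem 4.6. In case c), $C$ has an eigenvector, which lies in $V_b$.

In case d) we need only consider algebraic or graded irreducibility, the bounded case being a). Let $q^L=1$. Then $(X^+)^L$ commutes with all $K_k$ and $X_k^-$. For each neighbour $\alpha_j$, the Serre relation gives
$$(X^+)^LX_j^+=[L]\,X^+X_j^+(X^+)^{L-1}-[L-1]\,X_j^+(X^+)^L=X_j^+(X^+)^L .$$
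So $(X^\pm)^L$ are central, and $Q_L$ is central of weight zero. The module has countable dimension, so by Schur's lemma $Q_L$ acts as a scalar $\gamma$. Then $\|(X^+)^Lu\|^2=\gamma\|u\|^2$ for all $u$, and every vector is $X^+$-bounded. ∎

In particular, no cyclic or semi-cyclic irrep is unitarizable in rank at least 2.

To decide which highest weights occur, call $h\in\mathbb R/2\ell\mathbb Z$ a *top* of $V$ if some $w\ne0$ satisfies $X_i^+w=0$ and $K_iw=q^hw$.

**Lemma 4.8.** a) *Every top has a representative in $[0,\ell]$ which satisfies (2.2). In particular, if $\ell\in\mathbb Z$, two non-integral tops cannot differ by 2.*

b) *Let $v$ be a highest weight vector of norm one with $K_iv=q^hv$ and $K_jv=q_jv$, and put $p=-a_{ji}$. The Gram determinant of $X_i^-X_j^-v$ and $X_j^-X_i^-v$ is*
$$[h]\,\big([h+1][p+1]_j-[h]\big). \tag{4.5}$$
*It vanishes if $\ell\in\mathbb Z$ and $h\notin\mathbb Z$.*

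*Proof.* a) The vector $w'=(X^-)^Nw$ is zero or a common eigenvector of $C$ and $K$. By Proposition 4.3, $\|w'\|^2=(w,(X^+)^Nw')=0$. So Lemma 2.3 applies.

b) The two squared norms are $[h+1]$ and $[h][p+1]_j$, and the inner product is $[h]$. The vector $X_j^-v$ shows that $h+1$ is a top. The operator $X_i^+$ maps both vectors into $\mathbb CX_j^-v$. So if they are independent, $h-1$ is a top as well. Now use a). ∎

## 5 Unitary representations of $U_q(SO(2,3))$ and $U_q(SO(5))$

Let $\alpha_1$ be long and $\alpha_2$ short. The sign of $q_2$ can be absorbed in $K_2$, so we take $q_2=e^{i\pi/2\ell}$. Then $[x]_2=\sin(\pi x/2\ell)/\sin(\pi/2\ell)$, and
$$[2x]_2=[2]_2[x],\qquad [2x+1]_2=[x]+[x+1].$$
As in [1], we use the orthonormal basis $\beta_3=\alpha_1+\alpha_2$, $\beta_2=\alpha_2$, and write $\lambda=a\beta_3+s\beta_2$. On the highest weight vector, $H_1=h:=a-s$ and $H_2=2s$. Unitarizability depends only on $a$ and $s$ modulo $2\ell$.

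Let
$$e(0)=\tfrac12,\qquad e(\tfrac12)=1,\qquad e(s)=s+1\quad(s\ge1)$$
be the classical lower bound for the rest energy at spin $s$ [16].

**Theorem 5.1.** *$L(\lambda)$ is unitarizable w.r.t. $U_q(SO(5))$ if and only if, modulo $2\ell$, one of the following holds.*

a) *$a,s\in\{0,\ell\}$. These modules are one dimensional.*

b) *$2s$ and $a-s$ are nonnegative integers, and $a+e(s)\le\ell$.*

c) *$(a,s)=(1,0)$ or $(\frac12,\frac12)$.*

d) *$\ell\in\mathbb Z$, and $(a,s)=(\ell-\frac12,0)$ or $(\ell-1,\frac12)$.*

*Proof of necessity.* Let $v$ be the highest weight vector, take $h\in[0,\ell]$, and exclude case a).

If $(X_2^-)^kv\neq0$, then $h+k$ is a top, so $[h+k]\ge0$. Hence there is a largest such $k$, say $m$, and $h+m\le\ell$. Since $[m+1]_2>0$, formula (2.3) for $\alpha_2$ gives $2s\equiv m$ or $2s\equiv m+2\ell$ modulo $4\ell$.

The second possibility gives a negative squared norm to $X_2^-v$ if $m\ge1$, and to $X_2^-X_1^-v$ if $m=0$. Thus
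$$2s=m\in\mathbb Z_{\ge0},\qquad a+s\le\ell .$$

We need one computation twice. Let $u\ne0$ satisfy $X_2^+u=0$ and have $H_2=2\sigma$, where $2\le2\sigma\le\ell$. Put $u_k=(X_2^-)^ku$ and $\gamma_k=\|X_1^-u_k\|^2/\|u_k\|^2$ for $k=0,1,2$. The vector
$$w=X_1^-u_2-\xi\,X_2^-X_1^-u_1+\eta\,(X_2^-)^2X_1^-u_0,\qquad \xi=\frac{[2]_2[2\sigma-1]_2}{[2\sigma]_2},\quad \eta=\frac{[2\sigma-1]_2}{[2\sigma+1]_2},$$
is annihilated by $X_2^+$. Therefore
$$\|w\|^2=(X_1^-u_2,w)=\|u_2\|^2\,(\gamma_2-\xi\gamma_1+\eta\gamma_0). \tag{5.1}$$

*The case $s\ge1$.* Take $u=v$, so that $\gamma_k=[h+k]$. Then
$$\gamma_2-\xi\gamma_1+\eta\gamma_0=\frac{[2]_2\,[h+2s+1]}{[2s]_2[2s+1]_2}.$$
Indeed, both sides are linear combinations of $q^{\pm h}$, and they agree at $h=0$ and $h=-1$. So $[a+s+1]\ge0$, which means $a+s+1\le\ell$. Then $h\le\ell-3$, and $h$ is an integer by Lemma 4.8 a). This is case b).

*The case $s=\frac12$.* If $h=0$, we are in case c). Otherwise $0<h\le\ell-1$, and the determinant (4.5) equals $[h][2a+2]_2$. Hence $a+1\le\ell$. If $h$ is an integer, this is case b). If not, Lemma 4.8 shows that $\ell\in\mathbb Z$ and that the determinant vanishes. So $a=\ell-1$, which is case d).

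*The case $s=0$.* Here $0<a<\ell$, and $a=1$ is case c). For $a\neq1$, Lemma 4.8 a) gives $\ell\ge2$.

Take $u=X_1^-v$ and $\sigma=1$. Since $X_1^+$ annihilates $u_1$ and $u_2$, we have $\gamma_0=[2][a-1]$, $\gamma_1=[a-1]$ and $\gamma_2=[a]$. So (5.1) becomes
$$\|w\|^2=\|u_2\|^2\,[2a+1]_2/[3]_2 ,$$
and therefore $a\le\ell-\frac12$. For integer $a$ this is case b).

Otherwise $\ell\in\mathbb Z$. Suppose that $w\ne0$. The vector $y=X_1^-u_1$ is nonzero and has $H_2=2$, so $X_2^-y\ne0$. The vectors $w$ and $X_2^-y$ are orthogonal and have weight $\lambda-2\alpha_1-2\alpha_2$. The operator $X_1^+$ maps them into the space of weight $\lambda-\alpha_1-2\alpha_2$, which is $\mathbb Cu_2$. So both $a$ and $a-2$ are tops, contrary to Lemma 4.8 a). Hence $w=0$ and $a=\ell-\frac12$, which is case d).

*Proof of sufficiency.* Case a) is trivial. Case c) consists of the vector and spinor representations. Their weights have multiplicity one, and the squared norms of the monomial basis vectors are powers of $[2]_2>0$.

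For case d), which is known [1, 3, 4], we use the oscillator realization [17]. On the orthonormal basis $|n_1,n_2\rangle$ with $0\le n_k<2\ell$, let $b_k$ lower $n_k$ with coefficient $[n_k]_2^{1/2}$. Put
$$X_1^+=b_1^2/[2]_2,\qquad X_2^+=b_1^*b_2,\qquad H_1=\ell-n_1-\tfrac12,\qquad H_2=n_1-n_2 .$$
These operators and their adjoints satisfy (3.1). The vectors $|0,0\rangle$ and $|1,0\rangle$ are highest weight vectors with the required weights.

In case b) we deform from $q=1$, as in [1, 5]. For $t\ge\ell$, consider the Weyl module of highest weight $\lambda$ at $q=e^{i\pi/t}$. Since $a+s<t$, all divided powers which act nontrivially on it are multiples of ordinary powers. So it is a highest weight $\mathcal U$-module.

Its invariant hermitian form is continuous in $t$, and positive definite at $t=\infty$. It suffices to show that the form is nondegenerate for $t>\ell$. It is then semidefinite at $t=\ell$, and the quotient by its radical is $L(\lambda)$.

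A nonzero radical contains a highest weight vector of some dominant weight $\mu=a'\beta_3+s'\beta_2$ strictly below $\lambda$. Put
$$A=a+s+2,\qquad B=a-s+1,$$
and define $A',B'$ likewise for $\mu$. These are integers with
$$1\le B<A,\qquad 1\le B'<A'\le A,\qquad A'+B'\equiv A+B\pmod 2.$$

The Casimir element attached to a representation $E$ acts on a highest weight vector of weight $\mu$ by $\sum q^{2(\mu+\rho,\omega)}$, summed over the weights $\omega$ of $E$ [18, 19]. For the spinor and vector representations, the values at $\lambda$ are
$$2\cos\tfrac{\pi A}t+2\cos\tfrac{\pi B}t\qquad\text{and}\qquad 1+4\cos\tfrac{\pi A}t\cos\tfrac{\pi B}t .$$
Hence $(A',B')$ and $(A,B)$ give the same unordered pair of cosines.

Now $t>a+e(s)$ implies $2t>2A-3$, and even $2t>2A-2$ if $s\ge1$. Two distinct integers in $[1,A]$ can therefore have the same cosine only if their sum is $2t$. They must be $A$ and $\bar A$, where $\bar A=A-1$, or $\bar A=A-2$ and $s\le\frac12$.

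Since $\mu\ne\lambda$, we get $\{A',B'\}=\{\bar A,B\}$, and parity forces $\bar A=A-2$. For $s=\frac12$ this gives $A'=B'$, which is impossible. For $s=0$ it gives $\mu=\lambda-\alpha_1-\alpha_2$ with $a\ge1$. That weight space is spanned by $X_2^-X_1^-v$, whose squared norm $[a][2]_2$ is positive. So the radical is zero. ∎

The real form $U_q(SO(2,3))$ has $s_1=-1$ and $s_2=1$. Passing to it shifts the weights by $\ell\beta_3$. As in [1], let $V_{(E_0,s)}$ be the irrep with lowest weight $E_0\beta_3-s\beta_2$, where $E_0$ is the rest energy and $s$ the spin. Exchanging raising and lowering operators and shifting gives $E_0=\ell-a$. Theorems 4.7 and 5.1 then combine as follows.

**Theorem 5.2.** *If $q$ is a root of unity, the irreducible unitary representations of $U_q(SO(2,3))$ are exactly the $V_{(E_0,s)}$ for which, modulo $2\ell$, one of the following holds.*

a) *$E_0,s\in\{0,\ell\}$.*

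b) *$2s$ and $\ell-s-E_0$ are nonnegative integers, and $E_0\ge e(s)$.*

c) *$(E_0,s)=(\ell-1,0)$ or $(\ell-\frac12,\frac12)$.*

d) *$\ell\in\mathbb Z$, and $(E_0,s)$ is one of the singletons $(\frac12,0)$, $(1,\frac12)$.*

*All of them are finite dimensional. For any other phase $q$, the same list gives all irreducible unitary representations which contain a nonzero sub-Gaussian vector.*

Case c) is contained in b) unless $\ell<\frac32$. For integer $\ell$, case b) consists precisely of the weights obtained in [1] from the "compact" ones, which are defined by $a+s<\ell$.

For non-integer $\ell$, the condition $a+s<\ell$ in Theorems 4.5 and 4.7 of [1] is not sufficient. For example, at $q=e^{2\pi i/5}$ the adjoint weight $a=s=1$ satisfies it, but (5.1) is a positive multiple of $[2]-1<0$. The smaller explicit region given later in [2] is contained in b).

## 6 Finiteness of the unitary dual

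In this section, modules are counted up to isomorphism over $\mathcal U$. Thus weights with the same values of the $K_k$ are identified.

**Theorem 6.1.** *Let $\mathfrak g$ be simple of rank at least 2, and exclude the case $\mathfrak g=\mathfrak{sl}_3$, $\ell=2$. Then $\mathcal U$ has only finitely many tame irreducible unitary modules. Every tame vector in a unitary module generates a finite dimensional submodule.*

*Proof.* It suffices to find one long simple root $\alpha_i$ such that the eigenvalues of $K_i$ on all tame irreps lie in a fixed finite set. Twisting by the $T_k$ then gives the same for $K^\beta$ with $\beta$ any long root. The long roots span a sublattice of finite index in the root lattice, so only finitely many highest weights remain.

If $\ell\notin\mathbb Z$, there are finitely many possible tops by Lemma 4.8 a). By Proposition 4.3, every eigenvector of $K_i$ reaches a top after boundedly many applications of $X_i^+$. This settles that case.

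Now let $\ell\in\mathbb Z$, and let $v$ be the highest weight vector, with $K_iv=q^hv$. The eigenvalues of $K_i$ lie in the finite set $q^{h+\mathbb Z}$. So we only have to show that finitely many non-integral $h$ occur. Assume $h\notin\mathbb Z$, and recall that no two tops can then differ by 2.

*Types $B$, $C$, $F$.* Take for $\alpha_i$ the long root at the double bond. The necessity part of Theorem 5.1, applied to the two roots of that bond, gives $2h\in\mathbb Z$.

*Type $G_2$, and simply laced types with $\ell\ge3$.* Here $[2]_j\neq0$.

Suppose first that $X_j^-v\ne0$. Then $(X_j^-)^2v=0$, because $h+2$ is not a top. By (2.3) this forces $K_jv=q_jv$. So (4.5) vanishes, which leaves finitely many $h$.

Suppose next that $X_j^-v=0$, so that $K_jv=\pm v$. For $G_2$, the vectors $X_j^-X_i^-v$ and $(X_j^-)^3X_i^-v$ are nonzero by (2.3) and are annihilated by $X_i^+$. They give the tops $h-1$ and $h+1$. In the simply laced case, $(X_j^-)^2(X_i^-)^2v$ likewise gives the top $h-2$. Both are impossible.

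*Simply laced types of rank at least 3 with $\ell=2$.* Take $\alpha_i$ with two neighbours $\alpha_j$ and $\alpha_k$. If $X_j^-v\ne0$, then $h+1$ is a top. If $X_j^-v=0$, then $X_j^-X_i^-v$ gives the top $h-1$. The same holds for $k$. If both $X_j^-v$ and $X_k^-v$ are nonzero, then $X_j^-X_k^-v$ gives the top $h+2$.

So both vectors must vanish. Put $x=X_k^-X_i^-v\neq0$. It is annihilated by $X_i^+$ and $X_j^+$, and $K_jx=\pm qx$, so $X_j^-x\ne0$. The vector $X_i^-x$ is annihilated by $X_j^+$ and fixed by $K_j^2$, so $X_j^-X_i^-x=0$. Applying $X_i^+$ gives $[h-1]X_j^-x=0$, a contradiction.

Finally let $v$ be any tame vector. The action on the completion of $\mathcal Uv$ generates a $C^*$-algebra. It has finitely many irreducible representations, and by Theorem 4.7 they are finite dimensional. Since they separate its elements, the $C^*$-algebra is finite dimensional. ∎

The excluded case is a true exception. For $q=i$ and $1<h<2$, take orthonormal vectors $v_0,\dots,v_3$ with $(H_1,H_2)$ equal to $(h,0)$, $(h-2,1)$, $(h-1,-1)$, $(h-3,0)$. Let the only nonzero actions of the lowering operators be
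$$X_1^-v_0=[h]^{1/2}v_1,\qquad X_2^-v_1=v_2,\qquad X_1^-v_2=[h-1]^{1/2}v_3 .$$
Together with their adjoints they satisfy (3.1), which gives a continuous family of unitary irreps.

## 7 Unitary representations of Gaussian growth

We now show that $o(n^2)$ cannot be replaced by $O(n^2)$ in Theorem 4.6.

**Theorem 7.1.** *For all $\mathfrak g$ and $q$ as above, the weight module $\mathcal M=\mathcal U/\sum_k\mathcal U(K_k-1)$ has an invariant positive definite inner product such that $g_v(n)\le e^{O(n^2)}$ for every $v\in\mathcal M$. It contains no nonzero tame vector.*

*Proof.* Choose an integer $L$ larger than twice the height of any root. Give $X^\pm_{\beta_l}$ the degree $w_l=L^{\nu+1}\operatorname{ht}\beta_l+L^l$, and give the $K_k$ degree 0. Write $\deg\mathbf t=\sum w_lt_l$ for $\mathbf t\in\mathbb R^\nu$, and $\|\mathbf t\|$ for the Euclidean norm.

By section 3, two root vectors of the same sign commute up to a phase and terms of lower degree. Two of opposite sign commute up to terms of lower total height, and hence of lower degree.

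A word of degree $m$ in the root vectors is put into P.B.W. order by at most $m^2$ transpositions. Each transposition multiplies it by a phase and splits off boundedly many words of lower degree. These have bounded coefficients and differ from the original word in boundedly many letters. Factors $K^\gamma$ move to the right at the cost of phases. So there is a constant $B$ such that the expansion of the word consists of:

- the reordered word, multiplied by a phase;
- for each $p\ge1$, monomials of degree $m-p$ whose coefficients have total absolute value at most $(Bm^2)^p$, and whose exponent vectors $\mathbf a+\mathbf b$ are within distance $Bp$ of that of the word.

For constants $c,c'>0$, put $\Psi(\mathbf t)=c\,(\deg\mathbf t)^2+c'\|\mathbf t\|^2$. Define a hermitian linear functional on $\mathcal U$ by
$$\varphi\big((X^{\mathbf b})^*X^{\mathbf a}K^\gamma\big)=\delta_{\mathbf a,\mathbf b}\,e^{2\Psi(\mathbf a)} .$$
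Since $\varphi(uK_k)=\varphi(u)$, the formula $(x,x')=\varphi(x^*x')$ defines an invariant hermitian form on $\mathcal M$. Different weight spaces are orthogonal for it.

The elements $x=(X^{\mathbf b})^*X^{\mathbf a}$ form a basis of $\mathcal M$. For two of them, $x$ and $x'$, put
$$\mathbf t=\mathbf a+\mathbf b,\qquad \mathbf t'=\mathbf a'+\mathbf b',\qquad \mathbf z=\tfrac12(\mathbf t+\mathbf t'),\qquad m=\deg(\mathbf t+\mathbf t').$$
Split the normalized Gram matrix as
$$e^{-\Psi(\mathbf t)-\Psi(\mathbf t')}(x,x')=G^0_{xx'}+G^1_{xx'},$$
where $G^0$ comes from the leading term of $x^*x'$. Note that
$$2\Psi(\mathbf z)=\Psi(\mathbf t)+\Psi(\mathbf t')-\tfrac12\Psi(\mathbf t-\mathbf t'). \tag{7.1}$$

We have $G^0_{xx}=1$, because $x^*x$ has the same leading term as $(X^{\mathbf b}X^{\mathbf a})^*X^{\mathbf b}X^{\mathbf a}$, in which the phases cancel. The entry $G^0_{xx'}$ vanishes unless $\mathbf a-\mathbf b=\mathbf a'-\mathbf b'$, and in that case $x'$ is determined by $x$ and $\mathbf t'$. By (7.1),
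$$\sum_{x'\ne x}|G^0_{xx'}|\le\sum_{0\ne\mathbf y\in\mathbb Z^\nu}e^{-c'\|\mathbf y\|^2/2}.$$
Fix $c'$ so large that this is less than $\frac13$.

A lower term $(X^{\mathbf u})^*X^{\mathbf u}$ of degree $m-p$ satisfies
$$(\deg\mathbf z)^2-(\deg\mathbf u)^2\ge mp/4,\qquad \|\mathbf u\|^2-\|\mathbf z\|^2\le Bmp/2 .$$
Using (7.1) again, we get
$$|G^1_{xx'}|\le\sum_{p\ge1}\big(Bm^2e^{-(c/2-c'B)m}\big)^p .$$
For any $\delta>0$, this is at most $\delta e^{-m}\le\delta e^{-\deg\mathbf t'}$ once $c$ is large. So we can fix $c$ such that $\sum_{x'}|G^1_{xx'}|<\frac13$ for all $x$. The normalized Gram matrix is then hermitian and strictly diagonally dominant with positive diagonal, hence positive definite.

A monomial of length $n$, applied to a fixed basis vector, gives a word $y$ of degree $O(n)$. The expansion above shows that $\|y\|^2=\varphi(y^*y)\le e^{O(n^2)}$.

Finally, comparing leading terms shows that $X_i^+$ is injective on $\mathcal M$. So no nonzero vector is tame. ∎

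## 8 Conclusion

For $|q|=1$ and rank at least 2, unitarity leaves no room between finite dimensionality and Gaussian growth. The high energy cutoff found in [1] is therefore shared by every unitary irrep of $U_q(SO(2,3))$ at a root of unity, and for other phases by every one with a nonzero analytic vector. Theorem 5.2 lists all of them. In particular there is no analogue of the principal series among them, in contrast with $U_q(SO(2,1))$.

Two questions are not settled here. For $\mathfrak g\neq\mathfrak{so}_5$, Theorem 4.7 reduces the classification to finite dimensional highest weight modules, but we have not made the list explicit. Also, the module of section 7 is not irreducible. If $q$ is not a root of unity, we do not know whether an algebraically irreducible unitary module without nonzero tame vectors exists.
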